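# Half the pieces and polynomial time for the log-concave and IFR moment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He, Jiang, Ryan and Zhang proved that the discrete log-concave moment problem with $m$ moments has an optimizer with at most $m$ geometric pieces. We prove a sharp refinement governed by the sign changes of the objective. For tail probabilities, newsvendor costs, higher moments and exponential moments, some optimizer has at most $\lfloor m/2\rfloor+1$ pieces with more than two points. All these objectives are optimized on a single curve that depends only on the moments. We compute this curve, and so solve these nonconvex problems globally, in time polynomial in the size of the sample space and in $\log(1/\varepsilon)$, **with $m$ part of the input**. We prove corresponding results for increasing failure rate (IFR) laws, and extend the structure theorem to densities.

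## 1. Introduction

Intervals of indices consist of integers. Fix $1\le m\le n-2$ and put $T=[2,n-1]$. A sequence $x\ge0$ on $[1,n]$ is *log-concave* if its support is an interval and $x_{t-1}x_{t+1}\le x_t^2$ for $t\in T$. These sequences form a closed cone [1, §2]. Let $\mathcal L$ be the set of log-concave probability vectors, and put $M_i(x)=\sum_j j^ix_j$. We study

$$\max\{\langle f,x\rangle:x\in F(q)\},\qquad F(q)=\{x\in\mathcal L:M_i(x)=q_i,\ 1\le i\le m\}.\tag{P}$$

A *knot* of $x$ is a $t\in T$ with $0<x_{t-1}x_{t+1}<x_t^2$. The knots divide the support into geometric *pieces*, and consecutive pieces share a knot. A piece is *long* if it has more than two points. Two-point pieces are automatically geometric.

### Previous results

- Chen et al. [1] count tight constraints in reverse convex programs. They deduce that (P) has an optimizer with at most $m$ pieces, with an analogue for IFR tail sequences. Their algorithm treats $m=2$ by enumerating supports and knots. For fixed $m$, such an enumeration has $\Theta(n^{m+1})$ cases.
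- The same piece count holds for arbitrary linear constraints. This is due to Fradelizi and Guédon [2] for densities. For sequences see Marsiglietti and Melbourne [3] (one constraint), Jakimiuk et al. [4], and Aravinda [5].
- Eskenazis, Nayar and Tkocz [6] find unique extremizers with about half as many pieces. They treat *symmetric* log-concave functions on $\mathbb R$, with power moments as both constraints and objective.
- For densities and $m=2$, Pinelis [7, §1] treats tail probabilities and objectives that meet every quadratic at most four times. He reduces these problems to one-piece or untruncated two-piece densities. Grechuk and Zabarankin [8] solve the two-sided tail problem for $m=2$. Barlow and Marshall [9] treat IFR laws with one or two moments.

I know of no earlier refinement for general $m$ without symmetry, and no earlier algorithm polynomial in $m$, even for approximate feasibility.

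### New results

Let $S(v)$ be the number of sign changes of $v$, ignoring zeros, and let $\Delta$ be the forward difference. Define

$$s(f)=\max\Big\{m+1,\ \max_{\deg p\le m}S(f-p)\Big\}.$$

The inequality $S(v)\le S(\Delta v)+1$ gives two basic classes of objectives.

- If $\Delta^{m+1}f$ does not change sign, then $s(f)=m+1$. This covers $\pm j^a$ and $\pm e^{aj}$.
- If $f$ is a multiple of $\mathbf 1_{j=t}$, $\mathbf 1_{j\ge t}$ or $(j-t)_+$ for an integer $t$, plus a polynomial of degree at most $m$, then $s(f)\le m+2$. Indeed, for $r=0,1,2$ respectively, $\Delta^r(f-p)$ differs in at most one entry from a polynomial of degree at most $m-r$. (The case $r=2$, $m=1$ belongs to the first class.)

A *certificate* for $x$ is a nonzero real polynomial $\pi$ such that, for $t\in T$,

$$\pi(t)>0\ \Rightarrow\ x_{t-1}x_{t+1}=x_t^2,\qquad \pi(t)<0\ \Rightarrow\ x_{t-1}x_{t+1}=0.\tag{1}$$

The *index* of $x$ is the least degree of a certificate.

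**Theorem 1 (structure).** Suppose $F(q)\neq\emptyset$ and put $s=s(f)$. Then (P) has an optimizer $x$ with at most $m$ pieces and index at most $s-2$. If its support is $[k,l]$ with $l-k\ge2$, and $e=\mathbf 1_{k>1}+\mathbf 1_{l<n}$, then:

1. $x$ has at most $(s-e)/2$ long pieces.
2. $[k+1,l-1]$ can be partitioned into at most $(s-e)/2$ intervals on each of which $x$ is geometric.

This is sharp. For all $m\ge2$, $m+1\le s\le2m$ and $n\ge2m+2$, there is an instance with $s(f)=s$ whose unique optimizer has $m$ pieces, index $s-2$, and $\lfloor s/2\rfloor$ long pieces.

**Theorem 2 (universal optimizers).** Suppose $F(q)\ne\emptyset$. Then $M_{m+1}$ has a unique minimizer $x^-$ and a unique maximizer $x^+$ on $F(q)$. They are exactly the members of $F(q)$ of index at most $m-1$, and

$$\langle f,x^-\rangle\le\langle f,x\rangle\le\langle f,x^+\rangle\qquad\text{whenever }x\in F(q)\text{ and }\Delta^{m+1}f\ge0.$$

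The set $\mathcal C(q)$ of members of index at most $m$ is the union of two possibly degenerate arcs from $x^-$ to $x^+$, each parametrized by $M_{m+1}$.

By Theorem 1, $\mathcal C(q)$ contains an optimizer for every $f$ with $s(f)\le m+2$. Write $x(\theta)=e^\theta/\sum_je^{\theta_j}$.

**Theorem 3 (polynomial time).** There is a deterministic algorithm with rational inputs $q\in\mathbb Q^m$, $f$ with $\|f\|_\infty\le1$, and $0<\varepsilon<1$, with the following properties.

- Its bit complexity is polynomial in $n$, $\log(1/\varepsilon)$ and the input length, uniformly in $m$.
- It either correctly reports $F(q)=\emptyset$, or returns $\theta\in\mathbb Q^n$ with $x(\theta)\in\mathcal L$ and $|M_i(x(\theta))-q_i|\le\varepsilon$ for $1\le i\le m$.
- If $F(q)\ne\emptyset$, then $x(\theta)$ is within $\ell_1$-distance $\varepsilon$ of $F(q)$. If also $s(f)\le m+2$, then $\langle f,x(\theta)\rangle$ is within $\varepsilon$ of the optimal value of (P).

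Sections 6 and 7 treat IFR laws and densities. The complexity of (P) for arbitrary $f$ is not settled here.

The sign-change methods come from the Chebyshev–Markov–Krein theory [10]. Prékopa [11] developed its discrete form without shape constraints, and [6] uses crossing arguments for log-concave functions. The main new algorithmic observation is that the tangent to the curve of optimizers consists of minors with nonnegative coefficients. This gives inverse-polynomial step sizes, however ill-conditioned the moment equations are.

## 2. Sign changes

A *weak alternation* of $v$ of length $L$ and final sign $\tau\in\{\pm1\}$ is a list $j_1<\dots<j_L$ with $\tau(-1)^{L-i}v_{j_i}\ge0$ for all $i$. It is *strict* if all these inequalities are strict. Let $S^+(v)+1$ be the greatest length of a weak alternation. Write $\delta^2v(t)=v_{t-1}-2v_t+v_{t+1}$. We use five standard facts.

**(A)** An alternation of $v$ of length $L\ge2$ gives one of $\Delta v$ of length $L-1$, of the same kind and with the same final sign. To see this, choose a suitable increment between each two consecutive indices.

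**(B)** A nonzero polynomial of degree $\rho$ has no weak alternation longer than $\rho+1$. In one of length $\rho+1$, the final sign is that of the leading coefficient. Both claims follow from the divided-difference formula, whose terms all have the same weak sign on an alternation.

**(C)** If $h\ne0$ is defined on an integer interval, some polynomial of degree $S^+(h)$ has exactly the same signs and zeros there, and has all its roots in the convex hull of the interval. To construct it, put a simple root at each zero of $h$. Add one further non-integer root between consecutive nonzero entries whenever their signs require it.

**(D)** If $v\neq0$ and $M_0(v)=\dots=M_r(v)=0$, then $S(v)\ge r+1$. Otherwise, pairing $v$ with a polynomial that changes sign where $v$ does gives a contradiction.

**(E)** For $0<\lambda<1$, the matrix $G_\lambda=(\lambda^{(i-j)^2})$ is strictly totally positive. Hence $S^+(G_\lambda v)\le S(v)$ for $v\ne0$ (Gantmacher–Krein; see [12]). Also $G_\lambda\to I$ as $\lambda\to0$.

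## 3. Proof of Theorem 1

We prove a statement for general linear constraints.

**Proposition 4.** Let $u_0,\dots,u_d,f\in\mathbb R^n$ be linearly independent, with $d\ge1$ and $u_0>0$. Suppose every vector in their span has at most $s$ sign changes. For every log-concave $z\ne0$ there is a log-concave $x$, with at most $d-1$ knots and index at most $s-2$, such that

$$\langle u_i,x\rangle=\langle u_i,z\rangle\quad(0\le i\le d),\qquad\langle f,x\rangle\ge\langle f,z\rangle .$$

*Proof.* **Reduction.** We may assume $S^+(u)\le s$ for every nonzero $u$ in the span. Indeed, by (E) this holds after applying $G_\lambda$ to $u_0,\dots,u_d,f$. The resulting solutions $x^\lambda$ are bounded, since $G_\lambda u_0\ge u_0$. Let $\lambda\to0$ along a subsequence on which they and their normalized certificates converge. Condition (1) passes to the limit, and every knot of the limit is eventually a knot of $x^\lambda$.

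Maximize $\langle f,\cdot\rangle$ over the compact set of log-concave sequences satisfying the equalities. Choose a maximizer $x$ of largest Euclidean norm, with support $[k,l]$.

**Knots.** This step is the argument of [2, 4]. If $x$ has at least $d$ knots, the functions on $[k,l]$ that are affine on each piece form a space of dimension at least $d+2$. So some such $g\ne0$ has $\langle u_i,xg\rangle=0$ for all $i$. For small $\eta$, both sequences $x(1\pm\eta g)$ are log-concave. Both are therefore optimal, and one has larger norm than $x$, a contradiction.

**Index.** The span has dimension at least three, so $s\ge2$. If $l-k\le1$, take $\pi=-1$. Otherwise consider the sequences

$$y_j=\exp\Big(a+bj-\sum_{k<t<l}\kappa_t(j-t)_+\Big)\quad(j\in[k,l]),\qquad y_{k-1}=\alpha,\quad y_{l+1}=\beta,$$

which vanish elsewhere. Here $\kappa_t,\alpha,\beta\ge0$, and entries outside $[1,n]$ are omitted. Near the parameters of $x$, all these sequences are log-concave.

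Apply the Fritz John conditions in these parameters. The gradients of the sign constraints are independent, so the multipliers of the objective and the equalities do not all vanish. We obtain $u\ne0$ in the span such that

$$\sum_ju_jx_j=\sum_jju_jx_j=0,\qquad u_{k-1}\le0,\qquad u_{l+1}\le0,$$

and

$$H(t):=\sum_ju_jx_j(j-t)_+\ge0\quad(k<t<l),\qquad\text{with equality at knots.}$$

Define $H$ by this formula on $[k-1,l+1]$. It vanishes at $k-1,k,l,l+1$. Extend it by $H(k-2)=u_{k-1}$ if $k>1$, and by $H(l+2)=u_{l+1}$ if $l<n$. Wherever it is defined, $\delta^2H(t)$ is a positive multiple of $u_t$.

Define $h$ on $[k,l]\cap T$ by $h_t=H(t)$ for $k<t<l$, and $h_t=-1$ for $t\in\{k,l\}\cap T$. Then $h\neq0$, since otherwise $k=1$, $l=n$ and $u=0$.

A weak alternation of $h$ is also one of $H$, and it extends by two points on each side. If it starts after $k$, prepend $k-1,k$. If it starts at $k$, its sign there is negative, and we prepend $k-2,k-1$. The right side is symmetric. Applying (A) twice gives

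$$S^+(h)+2\le S^+(u)\le s.$$

Take $\pi$ from (C). It is nonnegative on $[k+1,l-1]$, zero at knots, and negative on the rest of $T$. So it is a certificate of degree at most $s-2$. ∎

Apply Proposition 4 with $u_i(j)=j^i$, $d=m$, and $z$ optimal. If $f$ is a polynomial of degree at most $m$, first replace it by $j^{m+1}$. This proves the first assertion of Theorem 1.

**The two counts.** A certificate is nonnegative on $[k+1,l-1]$ and vanishes at knots. It is nonpositive at $k$ if $k>1$, and at $l$ if $l<n$.

Suppose there are $a\ge1$ long pieces. Choose an interior point of each, a knot between each two consecutive chosen points, and the $e$ endpoints just mentioned. These form a weak alternation of length $2a-1+e$. By (B), $2a+e\le s$.

For the second count, choose knots $c_1<\dots<c_b$ in $[k+2,l-2]$ greedily from the left, subject to $c_{i+1}\ge c_i+2$. Cutting $[k+1,l-1]$ after each $c_i$ gives $b+1$ intervals without interior knots. The points $k+1,c_1,c_1+1,\dots,c_b,c_b+1$ and the $e$ endpoints form a weak alternation. Hence $2(b+1)+e\le s$.

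**Sharpness.** Write $s-2=2b+d$ with $d\in\{0,1\}$. Then $b+d\le m-1\le2b+d$. Choose a set $C$ of size $m-1$ consisting of

- $b$ mutually non-adjacent clusters in $[4,n-2]$, each of one or two consecutive integers, and
- the point $2$, if $d=1$.

The indicator $h$ of $T\setminus C$ has $S^+(h)=s-2$. Take $\pi$ from (C), and put

$$\omega(t)=t(t-1)(n-t)(n+1-t),\qquad f=\delta^2(\omega\pi).$$

Then $f$ is a polynomial of degree $s$, so $s(f)\le s$. Summation by parts gives, for every $\gamma\in\mathbb R^n$,

$$\langle f,\gamma\rangle=\sum_{t\in T\setminus C}\omega(t)\pi(t)\,\delta^2\gamma(t),\tag{2}$$

and all the weights $\omega(t)\pi(t)$ in this sum are positive.

Let $z^\eta\in\mathcal L$ be proportional to $\exp(-\eta\sum_{c\in C}(j-c)_+)$, and prescribe its moments. We claim that it is the unique optimizer for small $\eta>0$.

Otherwise there are optimizers $y^\eta\ne z^\eta$ along a sequence $\eta\to0$. Any limit of $y^\eta$ shares $M_0,M_1,M_2$ with the uniform law. By unimodality it crosses the uniform law at most twice, so it is uniform by (D). Thus $g^\eta=\log(y^\eta/z^\eta)\to0$.

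Let $\gamma\ne0$ be a limit point of $g^\eta/\|g^\eta\|$. Then $M_0(\gamma)=\dots=M_m(\gamma)=0$, $\langle f,\gamma\rangle\ge0$, and $\delta^2\gamma\le0$ off $C$. By (2), $\delta^2\gamma$ is supported on $C$. So $S(\gamma)\le m$ by (A), contradicting (D).

The optimizer $z^\eta$ has $m$ pieces, of which $b+1=\lfloor s/2\rfloor$ are long. Each of its certificates is nonnegative on $T$ and zero on $C$, so it has degree at least $S^+(h)=s-2$ by (B). The first assertion of the theorem now forces $s(f)=s$. ∎

## 4. Comparison

We need a version of the problem with bounded curvature. For positive $x$ put $\kappa_t(x)=-\delta^2\log x(t)$. For $0<K<\infty$, let $\mathcal L_K$ consist of the positive $x\in\mathcal L$ with all $\kappa_t(x)\le K$. Put $\mathcal L_\infty=\mathcal L$.

A *$K$-certificate* is defined by (1), with the last equation replaced by $x_{t-1}x_{t+1}=e^{-K}x_t^2$. For finite $K$, it says that $\kappa_t=0$ where $\pi(t)>0$, and $\kappa_t=K$ where $\pi(t)<0$.

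Let $P_\rho^\sigma(K)$ be the set of $x\in\mathcal L_K$ with a $K$-certificate of degree $\rho$ and leading sign $\sigma$. Multiplying by $t-1$ or $n-t$ shows that $P_{\rho-1}^{\pm}(K)\subset P_\rho^\sigma(K)$. Normalizing certificates then shows that $P_\rho^\sigma(\infty)$ is closed. It also contains every limit of points of $P_\rho^\sigma(K)$ as $K\to\infty$.

**Lemma 5 (truncation).** Let $K<K'\le\infty$ and $x\in\mathcal L_{K'}$. There is $\tilde x\in\mathcal L_K$ with $\|x-\tilde x\|_1\le2ne^{-K/2}$. If $x\in P_\rho^\sigma(K')$, we can take $\tilde x\in P_\rho^\sigma(K)$.

*Proof.* For $t\in T$ in the support, put $\tilde\kappa_t=\min(\kappa_t,K)$, allowing $\kappa_t=\infty$. Elsewhere choose $\tilde\kappa_t\in\{0,K\}$, as the certificate requires if one is given.

Fix a mode $c$. Moving away from $c$, consider the successive drops of $\log x$. They are nonnegative and increase by $\kappa_t$ at $t$.

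If $c\in T$, the two drops at $c$ sum to $\kappa_c$. Replace them by drops summing to $\tilde\kappa_c$, each either unchanged or lowered to a value at least $K/2$. If $c\notin T$, cap the single drop at $K$. Generate a new sequence from these drops, the value $x_c$, and $\tilde\kappa$.

On each side the two sequences agree until the first changed drop. There both logarithms drop by at least $K/2$, and afterwards neither sequence increases. So corresponding entries differ by at most $e^{-K/2}$. Normalizing at most doubles the $\ell_1$ error. ∎

Put $\Lambda=3n$ and $D_r(x,y)=\max_{1\le i\le r}|M_i(x-y)|$.

**Lemma 6 (comparison).** Let $K\le\infty$, $r\ge1$, $x\in P_{r-1}^\sigma(K)$ and $y\in\mathcal L_K$. Then $S(y-x)\le r+1$. If equality holds, the last nonzero entry of $y-x$ has sign $-\sigma$. Moreover,

$$\sigma M_{r+1}(y-x)\le\Lambda^{r+1}D_r(x,y).\tag{3}$$

If also $y\in P_{r-1}^\sigma(K)$, then

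$$\|y-x\|_1\le\Lambda^rD_r(x,y).\tag{4}$$

*Proof.* Suppose $v=y-x$ has a strict alternation of length $L\ge r+2$ and final sign $\tau$. Strict alternations survive small perturbations, so by Lemma 5 we may take $K<\infty$.

By (A), $\kappa(x)-\kappa(y)=\delta^2\log(y/x)$ has a strict alternation of length $L-2$ and final sign $\tau$. Where this difference is positive, the certificate $\pi$ of $x$ is nonpositive. Where it is negative, $\pi$ is nonnegative. Thus $\pi$ has a weak alternation of length $L-2$ and final sign $-\tau$. By (B), $L=r+2$ and $\tau=-\sigma$.

It follows that there are odd integers $z_i\in[1,2n+1]$ for which $p(j)=-\sigma\prod_{i=1}^{r+1}(2j-z_i)$ satisfies $p(j)v_j\ge0$ for all $j$. Put one root at each sign change, and use any spare roots at $1/2$ or $n+1/2$ to fix the overall sign. We have $|p(j)|\ge1$, and the absolute values of the coefficients of $p$ sum to at most $\Lambda^{r+1}$. Therefore

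$$\|v\|_1\le\langle p,v\rangle\le-\sigma2^{r+1}M_{r+1}(v)+\Lambda^{r+1}D_r(x,y),$$

which gives (3).

If both points lie in $P_{r-1}^\sigma(K)$, exchanging them excludes $S(v)=r+1$. The same construction with a polynomial of degree $S(v)\le r$ gives (4). ∎

**Proof of Theorem 2.** Let $x\in F(q)\cap P_{m-1}^\sigma(\infty)$ and $y\in F(q)\setminus\{x\}$. By (D) and Lemma 6, $v=y-x$ has exactly $m+1$ sign changes and last sign $-\sigma$.

Replace $v$ by its tail sums $\sum_{i>j}v_i$, and do this $m+1$ times. Because the moments vanish, each new sequence vanishes at both ends. Each step therefore removes at least one sign change, and it preserves the last sign. We obtain $V\ne0$ with $\sigma V\le0$ and

$$\langle f,v\rangle=\langle\Delta^{m+1}f,V\rangle.$$

So $\sigma\langle f,y-x\rangle\le0$ whenever $\Delta^{m+1}f\ge0$, with strict inequality for $f=j^{m+1}$. Theorem 1, applied to $\pm j^{m+1}$, supplies a maximizer and a minimizer of index at most $m-1$. This proves the assertions about $x^\pm$.

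The set $\mathcal C(q)$ is the union of the two compact sets $F(q)\cap P_m^\sigma(\infty)$. By (4) with $r=m+1$, the map $M_{m+1}$ is injective on each. It remains to show that on each it takes every value between $M_{m+1}(x^-)$ and $M_{m+1}(x^+)$. We do this at the end of Section 5, which does not use that fact.

## 5. The algorithm

Let $K$ be a positive integer. A *state of degree $r$ and sign $\sigma$* consists of a vector $\theta\in\mathbb Q^n$ with $x(\theta)\in\mathcal L_K$, together with a $K$-certificate for $x(\theta)$ of the form

$$\pi(t)=\sigma\prod_{c\in C}(t-c),\qquad C\subset T,\quad|C|=r.$$

The curvatures $\kappa_c$, $c\in C$, are *free*, and $\pi$ determines the others. The *target* of $\kappa_c$ is $K$ if $\pi'(c)>0$, and $0$ if $\pi'(c)<0$. Put $\tau_0=1/(4n)$.

### 5.1 A flow with a uniform radius of analyticity

**Lemma 7.** For a state of degree $r\ge1$ and $w=x(\theta)$, there is a holomorphic curve $g(\tau)$ on $|\tau|<1/(2n)$ with $g(0)=0$ and $\|g\|_\infty\le1/n$. For real $\tau$ it is real and has the following properties.

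1. $M_0,\dots,M_r$ are constant along $we^{g}$.
2. $\delta^2g=0$ off $C$, and $\|\dot g\|_\infty\le1$.
3. Each free curvature $\kappa_c$ of $we^g$ moves in the direction $\operatorname{sign}\pi'(c)$, with speed at most $2$. The speeds sum to at least $1/n$.

Polynomials approximating $g$ and $we^g$ within $2^{-N}$ for $0\le\tau\le\tau_0$ can be computed in time polynomial in $n$, $N$, $\|\theta\|_\infty$ and the bit length of $\theta$.

*Proof.* Let $1=c_0<c_1<\dots<c_r<c_{r+1}=n$, where $C=\{c_1,\dots,c_r\}$. Let $B$ be the $n\times(r+2)$ matrix of linear interpolation from these nodes.

All minors of $B$ are nonnegative. Indeed, $B$ arises from the identity matrix by repeatedly inserting a convex combination of two adjacent rows between them. By multilinearity, this operation preserves nonnegativity of minors.

Let $A=(j^i)_{0\le i\le r,\,1\le j\le n}$. Let $W_a(w)$ be the determinant of $A\operatorname{diag}(w)B$ with column $a$ deleted. By Cauchy–Binet,

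$$W_a(w)=\sum_{|J|=r+1}\det A_J\,\det B_{J,\hat a}\prod_{j\in J}w_j .$$

The Vandermonde determinants $\det A_J$ are positive. Hence $W_a$ is a homogeneous polynomial of degree $r+1$ with **nonnegative coefficients**. It is nonzero, as we see by taking $J$ to be the nodes other than $c_a$.

Choose alternating signs $\epsilon_0,\dots,\epsilon_{r+1}$ with $\epsilon_a=\operatorname{sign}\pi'(c_a)$ for $1\le a\le r$. Define $g=B\gamma$ by

$$\dot\gamma_a=\epsilon_a\frac{W_a(we^{B\gamma})}{\sum_bW_b(we^{B\gamma})},\qquad\gamma(0)=0.\tag{5}$$

For complex $\gamma$ with $\|\gamma\|_\infty\le1/n$, every monomial in (5) has argument of absolute value at most $1$. The right side is therefore holomorphic and bounded by $1/\cos1<2$. Picard iteration gives a holomorphic solution in this polydisc for $|\tau|<1/(2n)$.

The signed maximal minors of a matrix with one more column than rows form a kernel vector. This proves property 1. For real $\tau$, the $\dot\gamma_a$ alternate in sign and $\sum_a|\dot\gamma_a|=1$. This gives property 2. Property 3 follows from

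$$\dot\kappa_{c_a}=\frac{\dot\gamma_a-\dot\gamma_{a-1}}{c_a-c_{a-1}}+\frac{\dot\gamma_a-\dot\gamma_{a+1}}{c_{a+1}-c_a}.$$

**Computation.** We use the standard Taylor method. On the real domain, the right side of (5) is invariant under scaling $w$ and is $2n$-Lipschitz in $\log w+B\gamma$, in the sup norm. Replace $w$ by a positive integer vector $\tilde w$ that is proportional to it up to factors $e^{\pm\eta}$. This needs $O(\|\theta\|_\infty+\log(1/\eta))$ bits per entry. By Gronwall's inequality, $g$ changes by at most $\eta$ for $0\le\tau\le\tau_0$.

The new solution satisfies

$$A(\tilde we^{B\gamma})=A\tilde w,\qquad\sum_a\epsilon_a\gamma_a=\tau .$$

The Jacobian $Z$ of this system at $0$ has $|\det Z|=\sum_aW_a(\tilde w)>0$. Differentiating $\nu$ times at $0$ gives, with entrywise products,

$$R_\nu=\sum_{i=1}^{\nu-1}\binom{\nu-1}{i-1}g^{(i)}(e^g)^{(\nu-i)},\qquad g^{(\nu)}=BZ^{-1}\begin{pmatrix}-A(\tilde wR_\nu)\\ \mathbf 1_{\nu=1}\end{pmatrix},\qquad(e^g)^{(\nu)}=g^{(\nu)}+R_\nu .$$

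Let $Q$ be the least common denominator of the entries of $BZ^{-1}$. It has polynomial bit length. By induction, $Q^{2\nu-1}$ clears the denominators of both $\nu$th derivatives. Cauchy's estimates bound these derivatives by $3\,\nu!\,(2n)^\nu$.

Thus the first $O(N)$ derivatives can be computed exactly in polynomial time. The Taylor remainder after degree $\nu$ is at most $3\cdot2^{-\nu}$ for $0\le\tau\le\tau_0$. ∎

### 5.2 Sweeps

A *chain* is a finite list of flow arcs, each starting from a state and lasting at most $\tau_0$. Duration zero is allowed. Its *gap* is the sum of the $\ell_1$ distances from the end of each arc to the start of the next.

**Lemma 8 (sweep).** Let $1\le r\le n-2$ and $0<\xi<1$. From a state of degree $r-1$ and sign $\sigma$, one can compute a chain of gap at most $\xi$ with these properties.

- It starts at the given point.
- All its arcs have degree $r$ and sign $\sigma$, and lie in $P_r^\sigma(K)$.
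- Its last point is also a state of degree $r-1$ and sign $-\sigma$.

The time is polynomial in $n$, $K$, $\log(1/\xi)$, $\|\theta\|_\infty$ and the initial bit length. The norm $\|\theta\|_\infty$ increases by $O(n^5K)$.

*Proof.* To *pivot* at a root $c$ of $\pi$, replace it by the least integer $c'>c$ that is not a root. (This is the pivot familiar from Gale's evenness condition.)

A pivot preserves the signs of $\pi$ outside $[c,c']$, and all integers in $[c+1,c']$ are roots afterwards. The new value at $c$ is $\pi'(c)(c-c')$. Thus the new polynomial is still a $K$-certificate, provided that $\kappa_c$ equals its target or $c=1$.

Start by multiplying $\pi$ by $t-1$ and pivoting at $1$. Since $r\le n-2$, this gives a state of degree $r$. Fix a small $\eta>0$ and repeat the following two rules.

*Pivot rule.* If a free curvature is within $3\eta$ of its target, set it equal to its target, keeping $\theta_1,\theta_2$ and the other curvatures fixed. Pivot there. If the new root is $n$, divide the certificate by $n-t$ and stop. The final state has degree $r-1$ and sign $-\sigma$.

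*Flow rule.* Otherwise let $d(\tau)$ be the least signed distance from a free curvature to its target along the flow. This function is decreasing and $2$-Lipschitz. By Lemma 7 and bisection, find a rational $0<\tau\le\tau_0$ such that $d(\tau)\ge0$, and either $\tau=\tau_0$ or $d(\tau)\le2\eta$. Record this arc. At its end, round $\theta_1,\theta_2$ and the free curvatures to $O(\log(1/\eta))$ binary places. Change each by at most $\eta$, and keep the curvatures between $0$ and $K$.

Record the first and last points as arcs of duration zero, with their certificates of degree $r$.

Each pivot increases the sum of the roots, so there are at most $n^2$ pivots. A flow step shorter than $\tau_0$ is followed by a pivot. The total distance to the targets is at most $nK$. If $\eta\le1/(8n^3)$, a full step lowers it by at least

$$\tau_0/n-n\eta\ge1/(8n^2).$$

Hence there are $O(n^5K)$ steps in all, with no nondegeneracy assumption.

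Each rounding or adjustment to a target changes $\theta$ by $O(n^2\eta)$ in the sup norm, and so changes $x(\theta)$ by $O(n^2\eta)$ in $\ell_1$. Taking $\eta$ to be a small constant times $\xi/(n^7K)$ gives the gap bound. Each step changes $\theta$ by $O(1)$, which gives the bound on its norm. ∎

**Lemma 9 (covering).** Let $\Gamma$ be such a chain, starting at $x$. Let $y\in\mathcal L_K$ and $E=D_r(x,y)+n^r\xi$. Then $D_r(z,y)\le E$ for every $z\in\Gamma$, and some $z\in\Gamma$ satisfies

$$D_{r+1}(z,y)\le\Lambda^{r+1}(E+\xi).$$

*Proof.* The first $r$ moments change only across gaps, which proves the first claim.

The two ends of $\Gamma$ lie in $P_{r-1}^\sigma(K)$ and $P_{r-1}^{-\sigma}(K)$. Apply (3) at both. It follows that $M_{r+1}(y)$ is within $\Lambda^{r+1}E$ of the real interval between the end values of $M_{r+1}$. Along $\Gamma$, this moment is continuous except for jumps of size at most $n^{r+1}\xi$. The intermediate value theorem gives the second claim. ∎

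### 5.3 Proof of Theorem 3

Choose $\xi$ as specified below, and an integer $K=O(\log(n/\xi))$ with $2ne^{-K/2}\le\xi$.

1. Reject unless $1\le q_1\le n$. By bisection, find a rational $b$ with $|b|\le K$ such that $\theta_j=bj$ gives a mean within $n\xi$ of $q_1$. With $\pi=1$, this is a state of degree $0$.
2. For $r=1,\dots,m-1$, sweep from the current state. Find a point of the chain that minimizes $|M_{r+1}-q_{r+1}|$ to within $\xi$. Round it to a state of degree $r$, moving it by at most $\xi$.
3. Sweep from the resulting state of degree $m-1$. Sweep again from the final state, which has degree $m-1$ and the opposite sign. This gives chains $\Gamma^\pm\subset P_m^\pm(K)$.
4. Maximize $\langle f,\cdot\rangle$ to within $\xi$ on $\Gamma=\Gamma^+\cup\Gamma^-$, and round as in step 2. Compute the moments to accuracy $\varepsilon/4$. Return the state if the computed moments are within $\varepsilon/2$ of $q$, and reject otherwise.

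By Lemma 7, the searches in steps 2 and 4 reduce to optimizing univariate rational polynomials on intervals. Real root isolation does this in polynomial time. There are $m+1$ sweeps, and all states have polynomial norm and bit length. So the total time is polynomial in $n$, $\log(1/\xi)$ and the input length. Every returned point is log-concave and has moment error at most $\varepsilon$.

Now assume $F(q)\neq\emptyset$. Call a quantity *small* if it is at most $n^{O(m^2)}\xi$, with an absolute implied constant.

**The moment errors on $\Gamma$ are small.** Truncate a feasible point to $y\in\mathcal L_K$. Its moment errors are at most $n^m\xi$. Let $e_r$ be the largest error in the first $r$ moments of the state of degree $r-1$ selected in step 1 or 2. Then $e_1\le n\xi$, and Lemma 9 gives

$$e_{r+1}\le n^{O(m)}(e_r+\xi).$$

Thus $e_m$ is small. Step 3 adds at most $2n^m\xi$.

**Every point of $\mathcal C(q)$ is at small distance from $\Gamma$.** Let $x\in F(q)\cap P_m^\sigma(\infty)$, and truncate it to $y\in P_m^\sigma(K)$. Lemma 9 gives $z\in\Gamma^\sigma$ with $D_{m+1}(z,y)$ small. By (4), $\|z-y\|_1$ is small.

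**Every point of $\Gamma$ is at small distance from $\mathcal C(q)$.** Let $z\in\Gamma^\sigma$. Consider further runs of the algorithm with $\xi'\to0$ and $K'\to\infty$. Since $z\in\mathcal L_{K'}$, Lemma 9 gives points $z'$ on their chains of sign $\sigma$ with $D_{m+1}(z',z)$ small. Truncating $z'$ to level $K$ and applying (4) shows that $\|z'-z\|_1$ is small. Any limit point of the $z'$ lies in $F(q)\cap P_m^\sigma(\infty)$.

So the Hausdorff distance between $\Gamma$ and $\mathcal C(q)$ is small. If $s(f)\le m+2$, Theorem 1 says that the optimal value of (P) is the maximum of $\langle f,\cdot\rangle$ on $\mathcal C(q)$. A choice of $\xi$ with

$$\log(1/\xi)=O\big(m^2\log n+\log(1/\varepsilon)\big)$$

makes all errors at most $\varepsilon/4$. This proves Theorem 3. ∎

**End of the proof of Theorem 2.** As $\xi\to0$, the ends of $\Gamma^\sigma$ accumulate in $F(q)\cap P_{m-1}^{\pm}(\infty)$, one end for each sign. They therefore converge to $x^+$ and $x^-$. The chains pass arbitrarily close to every intermediate value of $M_{m+1}$. Taking limit points shows that each such value is attained on $F(q)\cap P_m^\sigma(\infty)$. ∎

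## 6. Increasing failure rate

Describe a law on $[1,n]$ by its tail sequence $y_j=\Pr(X\ge j)$, $j\in[0,n]$. By [1, §2.2], IFR laws correspond exactly to log-concave sequences with $y_0=y_1=1$. Knots and index now refer to $T=[1,n-1]$. Put

$$s'(f)=\max\Big\{m,\ \max_{\deg p\le m-1}S(\Delta f-p)\Big\}.$$

As in Section 1, $s'(f)=m$ if $\Delta^{m+1}f$ does not change sign. For tail probabilities and newsvendor costs, $s'(f)\le m+1$.

**Theorem 10.** Every feasible IFR problem with $m$ moments has an optimal tail sequence with at most $m$ knots and index at most $s'(f)$. It has at most $s'(f)/2+1$ long pieces, including any initial constant piece.

Theorem 2 holds for IFR laws with the indices $m-1,m$ replaced by $m,m+1$. Theorem 3 holds with output $y=e^\theta$, and with the condition $s'(f)\le m+1$ in place of $s(f)\le m+2$.

*Proof.* We have $\mathbb Ef(X)=f_1+\sum_{j\ge2}(f_j-f_{j-1})y_j$. Hence the first $r$ moments are related by an invertible triangular affine map to

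$$N_i(y)=\sum_{j\ge2}j^{i-1}y_j,\qquad1\le i\le r .$$

Errors in the $N_i$ produce moment errors at most $2^r$ times as large.

Apply Proposition 4 on $[0,n]$, with the $m+2$ constraints $y_0,y_1,N_1,\dots,N_m$. Their span contains a positive vector. As before, replace $f$ by $j^{m+1}$ if it is a polynomial of degree at most $m$. Every combination of the constraints and the objective has at most $s'(f)+2$ sign changes. This gives the knot and index bounds, and the count in Section 3 bounds the long pieces.

For the remaining claims, use Sections 4 and 5 with $N_i$ in place of $M_i$. Fix $\theta_0=\theta_1=0$ instead of normalizing, and raise every certificate degree by one. The changes are as follows.

*Truncation.* Use $\tilde\kappa$ with $y_0=y_1=1$. Each entry changes by at most $e^{-K}$.

*Comparison.* The logarithm of the ratio of two positive tail sequences vanishes at $0$ and $1$. Its strict alternations therefore lose no length under two differences. So if $x\in P_r^\sigma(K)$, then $S(y-x)\le r$, with last sign $-\sigma$ in case of equality. Polynomials of degrees $r$ and at most $r-1$ on $[2,n]$ give (3) and (4). In the proof of Theorem 2, take $m$ tail sums and pair with $\Delta f$.

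*Flow.* For roots $c_1<\dots<c_{r+1}$, keep $g=0$ on $[0,c_1]$. The $r+1$ unknowns are its values at $c_2,\dots,c_{r+1},n$. The matrix $A$ has the $r$ rows $(j^{i-1})_{j\ge2}$, and $B$ is a submatrix of an interpolation matrix. The $W_a$ are again nonzero polynomials with nonnegative coefficients. The first free curvature has velocity $-\dot g(c_2)/(c_2-c_1)$, which continues the alternation. The speed bounds are unchanged.

*Sweeps.* Begin each sweep by multiplying the certificate by $t$ and pivoting at $0$. Reduce $\eta$ by a factor $n$, since now $\|y\|_1\le n+1$. Initialize the algorithm with $y_j=e^{-b(j-1)_+}$, where $0\le b\le K$, and the certificate $t-1$.

All other steps use only these properties. ∎

## 7. Densities

**Theorem 11.** Let $I\subset\mathbb R$ be a closed interval, possibly unbounded, and let $m\ge2$. Let $f:I\to\mathbb R$ have finitely many discontinuities, with $|f|$ bounded by a polynomial. Suppose $s\ge m+1$, and $f-p$ has at most $s$ sign changes whenever $\deg p\le m$.

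For every log-concave density $\varphi$ on $I$, there is a piecewise log-affine, log-concave density $\psi$ on $I$ with the same first $m$ moments, with $\int f\psi\ge\int f\varphi$, and with

$$2b+e\le s.$$

Here $b$ is the number of pieces of $\psi$, and $e$ is the number of endpoints of its support in the interior of $I$.

For tail probabilities this gives $b\le\lfloor m/2\rfloor+1$, against $m$ in [2]. The case $m=2$, $s=4$, $I=\mathbb R$ is Pinelis's dichotomy [7], although he allows faster growth of $f$.

*Proof.* Sample $\varphi$ on the grid $\{t\in I\cap N^{-1}\mathbb Z:|t|\le N\}$ and normalize. The moments and the mean of $f$ converge to those of $\varphi$ as $N\to\infty$.

Section 3 gives a law $x^N$ with the same $m$ moments as the sample and no smaller mean of $f$. Apart from its two endpoints, its support consists of $b_N$ geometric blocks, where $2b_N+e_N\le s$. Here $e_N$ counts the ends of the grid that the support does not reach. Let $\psi_N$ be the log-linear interpolation of $Nx^N$ on the convex hull of its support, and zero elsewhere.

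A log-concave law on $\mathbb Z$ with variance $v$ has all masses at most $(v+1/4)^{-1/2}$ [13]. Hence the $\psi_N$ are uniformly bounded. By Chebyshev's inequality, $\psi_N(t_N)\ge c>0$ for some bounded sequence $t_N$. Since the mass is one, $\psi_N\le c/2$ at a fixed distance on either side of $t_N$. Log-concavity now gives a uniform bound $\psi_N(t)\le C\exp(-c'|t|)$.

By Helly's theorem, a subsequence converges pointwise to a log-concave function $\psi$. The $\psi_N$ are unimodal and uniformly dominated, so the Riemann sums for their mass, moments and mean of $f$ differ from the integrals by $o(1)$. Dominated convergence shows that $\psi$ is a density with the required moments and objective value.

Pass to a subsequence on which $b_N$ is constant, the same ends of the grid are reached, and all block endpoints converge in the extended real line. Say that a block *survives* if its limit overlaps the support of $\psi$ in positive length. On such a block, the affine functions $\log\psi_N$ converge to a finite affine function. Thus $\psi$ is positive and log-affine throughout the interior of its limit. The surviving blocks cover the support of $\psi$ up to finitely many points, so $b$ is at most their number.

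Suppose the support of $\psi$ ends inside $I$ on a side where $x^N$ reaches the end of the grid. Then the outermost block on that side does not survive. If this happens on both sides, the two lost blocks are distinct, because some block survives. Each additional endpoint therefore costs a block, and $2b+e\le2b_N+e_N\le s$. ∎
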